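\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\def\PP{\mathbf P}
\def\OO{\mathcal O}
\def\cP{\mathcal P}
\def\fa{\mathfrak a}
\def\fb{\mathfrak b}
\def\kk{\mathbf k}

\begin{document}
\title{Torsion line bundles on plane curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the moduli space of smooth plane curves of large degree with a line bundle of order $n$ is of general type for every $n\geq 3$. The classical determinantal parametrization for $n=2$ therefore has no analogue in higher order.
\end{abstract}
\maketitle

Hesse discovered that the equation of a plane quartic is a symmetric determinant of linear forms, and Dixon \cite{Di} extended this to all degrees. A symmetric determinantal equation encodes a theta characteristic or a point of order two in the Jacobian. Since the entries of the matrix can be chosen freely, plane curves with such a structure can be written down in terms of free parameters. This paper answers the question whether the same can be done for torsion points of any other order.

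We work over $\mathbb C$. Let $\cP_{d,n}$ be the moduli space of pairs $[C,\eta]$, where $C$ is a smooth plane curve of degree $d\geq 4$ and $\eta\in \mathrm{Pic}^0(C)$ has order $n$. Equivalently, it classifies \'etale $\mathbb Z/n$-covers of plane curves. The components of $\cP_{d,2}$ are unirational for all $d$, see Catanese \cite{Ca} and Beauville \cite[\S 4]{B2}. Bauer and Catanese \cite{BC} proved that $\cP_{4,3}$ is rational. Pairs $[C,\eta]$ with $C$ an arbitrary curve of large genus form varieties of general type, see \cite{HM}, \cite{CEFS}, but this says nothing about plane curves. To our knowledge, the birational type of $\cP_{d,n}$ for large $d$ was not known for any fixed $n\geq 3$.

\begin{theorem}\label{main}
There is an absolute constant $d_0$ such that, for all $d\geq d_0$ and $n\geq 3$, every component of $\cP_{d,n}$ is of general type. In particular, for $d\geq d_0$ the components of $\cP_{d,n}$ are unirational if and only if $n\leq 2$.
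\end{theorem}

We have not computed $d_0$. The numerical reason for the theorem is simple. Suppose $n$ is prime, consider only curves with at most one node, and ignore terms of relative size $1/d$. The boundary class splits as $\delta=\delta^{\mathrm{un}}+\delta^{\mathrm{ram}}$, according to whether $\eta$ is trivial on the vanishing cycle or not. One has
$$\delta=6\lambda \quad\mbox{and}\quad K=-\lambda+\Bigl(1-\frac 1n\Bigr)\delta^{\mathrm{ram}}.$$
A theta divisor, modelled on the theta-null divisor of \cite{F}, shows that $\lambda-\frac14\delta^{\mathrm{un}}$ is effective. If $n\geq 3$ and $2<\chi<3$, then $K-\chi(\lambda-\frac14\delta^{\mathrm{un}})$ is a positive combination of $\delta^{\mathrm{un}}$ and $\delta^{\mathrm{ram}}$.

The difficulty is that a smooth compactification of $\cP_{d,n}$ has further boundary divisors, lying over arbitrarily singular and non-reduced curves. Most of the paper is devoted to Theorem \ref{local}, an inequality valid for \emph{every} semistable degeneration of plane curves, which controls all of these. We prove it by projecting to a line and bounding the infinitesimal deformations of the curve in two ways. The first uses the contact between the sheets of the projection, in the spirit of Kuo and Lu \cite{KL}. The second is a valuative form of the proof of Clifford's theorem by self-associated sets of points, for which see \cite{EP}. The closest earlier study of such degenerations that we know is Enokizono's slope equality \cite{En}, which we do not use.

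\section{The birational geometry of $\cP_{d,n}$}

Taking powers of $\eta$ gives finite surjections between components. We may therefore assume that $n$ is an odd prime or $n=4$. Let $S$ be the space of ternary forms of degree $d$, and put
$$N:=\dim S,\qquad g:=\binom{d-1}{2},\qquad D:=3(d-1)^2.$$
Constants implicit in $O(\cdot)$ are absolute, and $o(1)$ refers to $d\to\infty$.

\subsection{Moving curves and their plane models.}
Let $Y$ be a smooth projective model of a component of $\cP_{d,n}$ which maps to $\PP(S)/\!/SL_3$, and let $\fa$ be the pull-back of $\OO(1)$. This class is big. By \cite{BDPP}, a divisor is pseudo-effective if it is non-negative on all complete intersections $\Gamma$ of very ample divisors on all smooth birational models. It thus suffices to find $\epsilon_d>0$ such that
\begin{equation}\label{goal}
K_Y\cdot \Gamma\geq \epsilon_d\ \fa\cdot\Gamma
\end{equation}
for all such $Y$ and $\Gamma$. We take $\Gamma$ to be the geometric generic member of its family. By Tsen's theorem, its generic point corresponds to a plane curve $C=\{f=0\}$ over its function field.

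Choose a divisor of $Y$ outside which $Y$ is an open set of $\cP_{d,n}$ consisting of curves without automorphisms. The points of $\Gamma$ on this divisor are called \emph{special}. At such a point let $\kk((t))$ be the completed function field, with valuation $v(t)=1$. We pass freely to finite extensions $K$, with valuation ring $O$, and we normalize all lengths and degrees by $v$. For lattices $M,M'$ in a $K$-vector space, $[M:M']$ is the signed colength of $M'$ in $M$.

A $\mathbb C$-derivation $\partial$ of a valued field is \emph{logarithmic} if $v(\partial a)\geq v(a)$ for all $a$. In residue characteristic zero, such derivations extend to logarithmic derivations of algebraic extensions, Gauss extensions and completions. A basis of the vector fields on $Y$ tangent to the chosen divisor therefore gives logarithmic derivations $\partial_1,\ldots,\partial_{N-9}$ of $K$.

\begin{lemma}\label{semist}
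There are coordinates over $\kk((t))$ and $\alpha_i\in\mathbb Q$ such that a scalar multiple of $f(t^{\alpha_0}x_0,t^{\alpha_1}x_1,t^{\alpha_2}x_2)$ has GIT semistable reduction $f_0$.
\end{lemma}
\begin{proof}
Semistable models exist after a finite extension, and they are the models minimizing the valuation of the discriminant. This valuation is a convex, Galois invariant, rational piecewise linear function on the building of $SL_3$. By the Bruhat--Tits fixed point theorem its minimum is attained at a rational Galois fixed point. The Galois group is cyclic, and we diagonalize its action.
\end{proof}

From now on $f$ denotes this model. The special point is \emph{untwisted} if one can take $\alpha=0$, in which case we do so. Let $T\subseteq S\otimes O$ be spanned by the $\partial_if$ and the nine forms $x_i\,\partial f/\partial x_j$. It has full rank. Set
$$\tilde\ell:=[S\otimes O:T],\qquad \nu:=v(\mathrm{disc}\, f).$$

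We now make a generic linear change of coordinates, adjoining its nine coefficients by a Gauss extension. Differentiation with respect to these coefficients produces the nine forms above. Hence \emph{every element of $T$ is of the form $\partial f$, with $\partial$ logarithmic}. We use affine coordinates $x,y$, so that the coefficient of $y^d$ is a unit. The function $x$ on $C$ has a set $R$ of $d(d-1)$ simple ramification points, with distinct values in $O$. Let $2c$ be the Gauss valuation of the discriminant of $f$ with respect to $y$. By genericity, this is also the valuation of the discriminant of $f$ restricted to the line at infinity.

\subsection{The tree of branch points.}
The discs $\xi=\{v(x-a)\geq\sigma\}$, with $\sigma\geq 0$, which contain a branch point form a rooted metric tree. It ends in one ray for each $p\in R$. Its vertices are the root and the points where it branches. Primes denote derivatives in $\sigma$, and $\int$ without limits denotes integration over the tree.

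The roots $y_1,\ldots,y_d$ of $f(x,\cdot)$ are called \emph{sheets}. Extend the Gauss valuation of $\xi$ to an algebraic closure of $K(x)$ and put $\tau_{ij}:=v(y_i-y_j)\geq0$. Since $C$ is smooth, $y_i-y_j$ vanishes only over branch points. Thus $\tau_{ij}$ is affine on edges and constant in all finite directions leaving the tree. If $m(\xi)$ is the number of branch points in $\xi$, then
\begin{equation}\label{Phi}
\Phi:=\sum_{i\neq j}\tau_{ij}\quad\mbox{satisfies}\quad \Phi(\mathrm{root})=2c,\qquad \Phi'=m .
\end{equation}
Along an edge the monodromy permutes the sheets. We denote the lengths of its cycles by $k$, and write $\sum_k$ for a sum over the cycles.

Over a vertex $\xi$, the curve $C$ reduces to a smooth, possibly disconnected, cover $X_\xi$ of the residue line. The point $\infty$ of this line is the direction of the larger discs. For any cover $Q$ of the line, let $h(Q)$ be the dimension of the space of $1$-forms on $Q$ whose only poles are simple poles over $\infty$. By Riemann--Hurwitz,
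\begin{equation}\label{RH}
2h(Q)=(\mbox{ramification over }\mathbf A^1)-(\mbox{ramification over }\infty).
\end{equation}
For a point $\xi$ on an edge, let $h(\xi)$ be the sum of the $h(X_{\xi'})$ over the vertices $\xi'\subset \xi$. Then (\ref{RH}) gives
\begin{equation}\label{mh}
m=2h+\sum\nolimits_k(k-1),\qquad \sum\nolimits_\xi h(X_\xi)=\tfrac12 d(d-1).
\end{equation}
A connected component of the preimage of $\xi$ in $C$ contributes $0$ to $h(\xi)$ exactly when it is a disc. If it has $u$ boundary cycles, it contributes at least $u-1$.

\begin{lemma}\label{generic}
{\rm (i)} On the ray of $p\in R$, the two sheets meeting at $p$ have contact $u_p+\sigma/2$, where $u_p\geq 0$.

{\rm (ii)} Let $E$ be a component of $X_\xi$ with $h(E)>0$. Then on $E$ the function $y$ is constant modulo $t^\sigma$, and at most $2d/3$ sheets have the same reduction as a given sheet of $E$.
\end{lemma}
\begin{proof}
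The direction of projection is generic, so $v(\gamma)>0$ is a generic residue class for the Gauss map $\gamma=dx/dy$. Its preimage is a disjoint union of open discs, one around each $p$, on which $\gamma$ is a coordinate and $dy/d\gamma$ has constant valuation $2u_p\geq 0$. As $dx=\gamma\,dy$, we obtain (i).

A component with $h(E)>0$ does not lie in a disc of $C$. Hence $v(dy/dx)\geq 0$ on $E$, which gives the first part of (ii). The number of sheets reducing to a point $P$ is the intersection number of $f_0$ with the vertical line at $P$. This equals $\mathrm{mult}_Pf_0$, which is at most $2d/3$ by semistability, unless $P$ is a point of vertical tangency. Such a point is generic on its component, so the part of $C$ reducing to it is a union of discs.
\end{proof}

\subsection{The canonical class.}
Cut the tree back to a finite subtree, in such a way that the preimage of each open disc removed is a union of discs. Normalizing the corresponding model of the line in $C$ gives a semistable model $X$ of $C$, with a morphism $\varphi\colon X\to\PP^2$. An edge of length $l$ gives one node of thickness $l/k$ for each cycle. Let $\omega$ be the relative dualizing sheaf and $H:=\varphi^*\OO(1)$. The section $dx$ of $\omega(2H)$ has divisor $R+Z$, where $Z:=\sum\sigma(\xi)X_\xi$. Writing $\delta$ for the total thickness of the nodes and integrating over the subtree, we have
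\begin{equation}\label{Z}
Z\cdot H=0,\quad Z\cdot R=\int m,\quad Z\cdot\omega=\int\Bigl(m-\sum\nolimits_k k\Bigr),\quad \delta=\int\sum\nolimits_k\frac1k .
\end{equation}
We define
\begin{equation}\label{G}
2G:=Z\cdot\omega+R\cdot\mathrm{div}(dy)+\delta .
\end{equation}

Put $\Lambda_j:=H^0(X,\omega(jH))$. Identifying $s\in S$ with the form $s\,dx/f_y$, we have $\Lambda_3\subseteq (S\otimes O)/f$. Extend a logarithmic derivation $\partial$ to the field of the sheets at $\xi=\{v(x-a)\geq\sigma\}$ by $\partial(x-a)=0$. It remains logarithmic, and differentiating $f(x,y)=0$ gives
\begin{equation}\label{velocity}
\partial f\,\frac{dx}{f_y}=(\partial x)\,dy-(\partial y)\,dx=(\partial a)\,dy-(\partial y)\,dx .
\end{equation}
This form is integral along every component of the special fibre. Hence $T/f\subseteq\Lambda_3$, and we set
$$\ell:=[\Lambda_3:T/f],\qquad 0\leq \ell\leq\tilde\ell .$$

Over a finite cover of $\Gamma$, the local models glue to a semistable family $\pi\colon\mathcal X\to\Gamma'$ with a map $\varphi$ to a $\PP^2$-bundle. We normalize the hyperplane class so that $3H$ is the relative anticanonical class of this bundle. As in \cite{DH} we use the degrees $\fa=H^2\cdot\mathcal X\geq 0$, $\fb=H\cdot\omega$ and $\lambda=\deg\pi_*\omega\geq 0$, all divided by $\deg(\Gamma'/\Gamma)$. The first is the degree of the class $\fa$ on $\Gamma$.

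\begin{proposition}\label{classes}
With sums over the special points, one has
$$D\fa=\sum\nu,\qquad \fb=(2d-3)\fa-2\sum c,\qquad 12\lambda+3\fa+3\fb=2\sum G,$$
$$K_Y\cdot\Gamma=\sum(\tilde\ell-1)-N\fa=\sum(\ell-1)-\lambda-\tfrac32\fb-\tfrac92\fa .$$
\end{proposition}
\begin{proof}
The surface $f=0$ has class $dH+\fa\cdot(\mathrm{fibre})$, and the discriminant has degree $D$. This gives the first formula. The second is adjunction, since the conductor has $H$-degree $2c$ at a special point.

The section $d\varphi$ of $\varphi^*T_{\PP^2}\otimes\omega$ vanishes only in special fibres, away from the line at infinity, where it equals $(dx,dy)$. Therefore
$$3\fa+3\fb+\omega^2=c_2(\varphi^*T_{\PP^2}\otimes\omega)=\sum\bigl(Z\cdot\omega+R\cdot\mathrm{div}(dy)\bigr),$$
and the third formula follows from $12\lambda=\omega^2+\sum\delta$.

Finally, the Kodaira--Spencer map generically identifies $T_Y|_\Gamma$ with the quotient of $S$ by $\mathfrak{gl}_3\cdot f$, and with the quotient of $\pi_*\omega(3H)$ by $\mathfrak{pgl}_3$. The bundles of Lie algebras have degree $0$. The bundle of forms of which $f$ is a section has degree $N\fa$, and $\pi_*\omega(3H)$ has degree $\lambda+\frac32\fb+\frac92\fa$. The two determinants vanish at a special point to orders $\tilde\ell-1$ and $\ell-1$.
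\end{proof}

The third formula shows that $G$ does not depend on the subtree. Cutting the rays at a large depth and using Lemma \ref{generic}(i) and (\ref{mh}), we find
\begin{equation}\label{G2}
2G=\sum_{p\in R}u_p+\int\Bigl(3h+\sum\nolimits_k\frac{(k-1)(k-2)}{2k}\Bigr).
\end{equation}

\section{Degenerations of plane curves}

In this section we fix a special point. The bundle $\eta$ plays no role.

\subsection{Deformations do not separate close sheets.}
For a vertex $\xi$ and $\rho\in\mathbb R$, call two sheets equivalent if $\tau_{ij}>\rho$. The classes are the sheets of an intermediate cover $X_\xi\to Q_{\xi,\rho}$, which is the line itself when $\rho<0$. Define
$$I_1:=\sum_\xi\sigma(\xi)\,h(X_\xi)=\int h,\qquad I_2:=\sum_\xi\int_0^\infty\bigl(h(X_\xi)-h(Q_{\xi,\rho})\bigr)\,d\rho .$$

\begin{proposition}\label{descent}
One has $\ell\geq I_1+I_2$ and $I_2\geq I_1$.
\end{proposition}
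\begin{proof}
By Lemma \ref{generic}(ii) we have $h(Q_{\xi,\rho})=0$ for $\rho<\sigma$, whence $I_2\geq I_1$.

Take a model $X$ containing all vertices. For rational $r\geq0$, let $T_r\subseteq\Lambda_3\otimes\kk$ be the reduction of $t^{-r}(T/f)\cap\Lambda_3$. Then $\ell=\int_0^\infty\mathrm{codim}\,T_r\,dr$. We claim that the restriction to $X_\xi$ of any $\bar s\in T_r$ comes from $Q_{\xi,r-\sigma}$. Indeed, if $\bar s$ is the reduction of $t^{-r}s$, then (\ref{velocity}) gives on two sheets
$$s_i-s_j=(\partial a)\,d(y_i-y_j)-\partial(y_i-y_j)\,dx .$$
The last term has valuation at least $\tau_{ij}+\sigma$. If this exceeds $r$, then $\bar s_i-\bar s_j$ is an exact form. Away from the root it has at most simple poles, so it vanishes. At the root we take $a=0$, and it vanishes as well.

Now filter $T_r$ by vanishing on the curves $X_\xi$, starting with the smallest discs. A form that vanishes over all vertices strictly contained in $\xi$ has no pole on the finite part of $X_\xi$. So the graded piece at $\xi$ has dimension at most $h(Q_{\xi,r-\sigma})$, increased by $2d$ at the root. As $\mathrm{rk}\,\Lambda_3=\sum h(X_\xi)+2d$, we obtain
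$$\mathrm{codim}\,T_r\geq\sum\nolimits_\xi\bigl(h(X_\xi)-h(Q_{\xi,r-\sigma})\bigr).$$
It remains to integrate over $r$.
\end{proof}

\subsection{The discriminant.}
For a component $q$ of $Q_{\xi,\rho}$, let $X_q\subseteq X_\xi$ be its preimage and let $e_q$ be the degree of $X_q\to q$. Set
$$U:=2\sum_\xi\int_0^\infty\sum_q e_q\bigl(h(X_q)-h(q)\bigr)\,d\rho .$$

\begin{proposition}\label{disc}
One has $\nu=2(d-2)c+U+O(\sqrt d\,G)$.
\end{proposition}
\begin{proof}
By Euler's identity, $\mathrm{Res}(f,f_x,f_y)$ has valuation $\nu+2c$. Poisson's product formula then gives
\begin{equation}\label{poisson}
\nu=2(d-2)c+\sum_{p\in R}v(f_x(p)).
\end{equation}
On an edge, let $k_i$ be the length of the cycle of the sheet $i$, and put
$$\Psi:=\Phi-\sum_{i,j\ \text{in different cycles}}\frac{\tau_{ij}}{k_i}.$$
Consider at level $\rho$ a monodromy orbit of $o$ classes of size $e$, containing $z$ cycles of sheets. It contributes
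$$e(e-1)o-e(z-1)=e\bigl((eo-z)-(o-1)\bigr)$$
to the integrand of $\Psi$, written as an integral over $\rho\geq 0$. This is $e$ times the difference between the ramification of the sheets and that of the classes. By (\ref{RH}), the jumps of $\Psi$ at the vertices (outgoing values minus incoming value) therefore add up to $U$. On the ray of $p$, where the sheets $1$ and $2$ meet, we have $\Psi=2\tau_{12}+\sum_{j>2}\tau_{1j}=v(f_x(p))+\sigma$. Using (\ref{Phi}), we conclude that
\begin{equation}\label{error}
\sum_p v(f_x(p))=U-\int\ \sum_{i,j\ \text{in different cycles}}\frac{\tau_{ij}'}{k_i}.
\end{equation}

To estimate the integral, call a component of the preimage of $\xi$ \emph{simple} if it is a disc of degree at most $2$. Let $m^*$ be the number of points of $R$ on the other components. These components have at most $m^*$ cycles, and (\ref{G2}) gives $\int m^*\leq 12G$. For a sheet $i$ of a simple component, the sum over $j$ in (\ref{error}) vanishes, because the product of the corresponding $y_i-y_j$ is a unit on that disc.

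Next, the function $\sum_{i\ne j}\tau_{ij}\tau_{ij}'$ has no jump at a vertex other than the root, since the reduction of $t^{-\tau_{ij}}(y_i-y_j)$ has as many zeros as poles. At the root its outgoing values add up to $2c\geq 0$, and on the ray of $p$ it equals $u_p+\sigma/2$. Hence
$$\int\Bigl(\sum_{i\neq j}(\tau_{ij}')^2-\frac m2\Bigr)\leq\sum u_p\leq 2G .$$
Let $\mathcal E$ be the sum of the $(\tau'_{ij})^2$, omitting the pairs that lie on one simple component. The last integrand is $\mathcal E-m^*/2$, so $\int\mathcal E\leq 8G$. By Cauchy--Schwarz, the integral in (\ref{error}) has absolute value at most $\int\sqrt{d\,m^*\mathcal E}\leq 10\sqrt d\,G$.
\end{proof}

\subsection{An inequality of Clifford type.}
Let $L\leq I_1$ be the total length of the edges on which $h\geq 1$.

\begin{proposition}\label{clifford}
One has $\ell\geq G-L$.
\end{proposition}
\begin{proof}
Call an edge \emph{terminal} if $h=0$ on it and it has exactly one non-trivial cycle, of length $k\leq 4$. All rays are terminal. We use the model $X$ obtained by removing the terminal edges and everything beyond them. Then $R$ is contained in disjoint open discs $\Delta\subset C$, each mapping with degree $k\leq 4$ onto a disc $v(x-a_\Delta)>\sigma_\Delta$.

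\emph{Step 1: an isotropic subspace.} The space $W:=H^0(R,\omega_C|_R)$ carries the non-degenerate form $\sum_p\mathrm{Res}_p(ss'/dx)$. By the residue theorem, $V:=H^0(C,\omega_C(1))$ is an isotropic subspace of half the dimension. On a disc $\Delta$ with coordinate $z$ write $x=a_\Delta+t^{\sigma_\Delta}\mathsf x(z)$, and put $A_\Delta:=O[[z]]/(\mathsf x_z)$. The lattices $M_\Delta:=t^{\sigma_\Delta/2}A_\Delta\,dz$ are unimodular, and $M:=\bigoplus M_\Delta$ is an orthogonal sum. Choose orthonormal bases of the $M_\Delta$. In these bases, complementary Pl\"ucker coordinates of $V$ agree up to a unit. Comparing a Pl\"ucker coordinate of least valuation with its complement gives, for any numbers $w_\Delta$,
\begin{equation}\label{half}
[\Lambda_1:V\cap M']\geq[\Lambda_1:V\cap M]+\tfrac12[M:M'],\qquad M':=\bigoplus t^{w_\Delta}M_\Delta .
\end{equation}

\emph{Step 2: the first term of (\ref{half}).} After subdividing the nodes, write $Z=Z_1+Z_2$ with Cartier divisors $Z_i$ of multiplicity $\sigma/2$ along each $X_\xi$. Across a node, $Z$ has slope $k$. We give $Z_1$ the slope $k/2$ if $k$ is even, and the slopes $(k\pm1)/2$ on the two halves if $k$ is odd. The filtration argument of Proposition \ref{descent} shows that $H^0(\omega(H-Z_i))$ has colength at least $I_1/2$ in $\Lambda_1$. Since $H^1(\omega(H))=0$, Riemann--Roch gives
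$$\mathrm{length}\,H^1(\omega(H-Z_2))\leq\tfrac14Z\cdot\omega-\tfrac12Z_2^2-\tfrac12I_1 .$$
Now $M$ is the module of sections of $\omega(H-Z_1)$ over $R$, and $\omega(H-Z_1-R)\cong\OO(Z_2-H)$. So the quotient of $V\cap M$ by $H^0(\omega(H-Z_1))$ embeds in the torsion of $H^1(\OO(Z_2-H))$, which is dual to $H^1(\omega(H-Z_2))$. Therefore
\begin{equation}\label{selfdual}
[\Lambda_1:V\cap M]\geq I_1-\tfrac14Z\cdot\omega+\tfrac12Z_2^2,\qquad -Z_2^2=\int\sum\nolimits_k\frac{\lceil k^2/2\rceil}{2k}.
\end{equation}

\emph{Step 3: deformations on one disc.} Write $y=b(\mathsf x)+t^{r}\mathsf y(z)$, where $\mathsf y\in zO[[z]]$ has reduction $\bar{\mathsf y}\notin\kk((\bar{\mathsf x}))$. Let $\partial$ act on the coefficients of power series in $z$. By the first equality in (\ref{velocity}), the restriction of $\partial f\,dx/f_y$ to $R\cap\Delta$ is $(\partial x)\,dy$. We claim that there is $\varpi\in O$, equal to $1$ unless $k=4$, such that $A_\Delta/(\mathsf y_z)$ has length $v(\varpi)$ and
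\begin{equation}\label{block}
(\partial x)\,dy\in\bigl(\partial a_\Delta+t^{\sigma_\Delta}O\bigr)dy+M'_\Delta,\qquad M_\Delta':=t^{\sigma_\Delta+r}\varpi A_\Delta\,dz .
\end{equation}

Since $\Delta$ is embedded in the plane, the determinant of $1,\mathsf y,\ldots,\mathsf y^{k-1}$ in the free $O[[\mathsf x]]$-module $O[[z]]$ is a power of $t$ times a unit. If $\bar{\mathsf y}$ generates $\kk((z))$ over $\kk((\bar{\mathsf x}))$, this determinant is a unit. Then $\mathsf y_z$ is a unit of $A_\Delta$, and we take $\varpi=1$.

Otherwise $k=4$ and $\bar{\mathsf y}$ generates the quadratic subfield. Following \cite{AM}, write the minimal polynomial of $\mathsf y$ as $P^2-\varpi^2P_1$. Here $P(\mathsf x,\mathsf y)$ is monic of degree $2$ in $\mathsf y$, while $P_1$ has degree at most $1$ and non-zero reduction. Then $\zeta:=P/\varpi$ lies in $O[[z]]$. By Hensel's lemma, $\bar\zeta=\pm\bar P_1^{1/2}$ is anti-invariant under the involution fixing the subfield. So $1,\mathsf y,\zeta,\mathsf y\zeta$ are independent modulo the maximal ideal of $O$, and the condition on the determinant makes them a basis. It follows that $\bar\zeta$ has order $1$ and $\bar{\mathsf y}$ has order $2$. We take $z=\zeta$. Then $P_{\mathsf x}$ is a unit, $O[[\mathsf x,\mathsf y]]=O+(P,P_{\mathsf y})$, and
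$$P_{\mathsf x}\mathsf x_z+P_{\mathsf y}\mathsf y_z=\varpi,\qquad P_{\mathsf x}\partial\mathsf x+P_{\mathsf y}\partial\mathsf y+(\partial P)(\mathsf x,\mathsf y)=(\partial\varpi)z .$$
The first identity shows that $A_\Delta/(\mathsf y_z)$ has length $v(\varpi)$, and that $O[[\mathsf x,\mathsf y]]\,\mathsf y_z\subseteq O\mathsf y_z+\varpi A_\Delta$. The second then puts $(\partial \mathsf x)\mathsf y_z$ in the same module. This proves (\ref{block}).

\emph{Step 4: conclusion.} For $M'=\bigoplus M'_\Delta$ we have
$$[M:M']=\tfrac12Z\cdot R+R\cdot\mathrm{div}(dy)+2\sum v(\varpi).$$
The numbers $\partial a_\Delta$ lie in $O$ and satisfy $v(\partial a_\Delta-\partial a_{\Delta'})\geq v(a_\Delta-a_{\Delta'})$. Modulo $\bigoplus t^{\sigma_\Delta}O$, such vectors form a module whose length is the total length $\int 1$ of the subtree. By (\ref{block}), the image of $T$ in $W$ thus lies in a lattice containing $M'$ with colength at most $\int1+\sum v(\varpi)$. Since $\ell\geq[\Lambda_1:\Lambda_1\cap (T/f)]$, we deduce from (\ref{half}) and (\ref{selfdual}) that
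$$\ell\geq I_1-\tfrac14Z\cdot\omega+\tfrac12Z_2^2+\tfrac14Z\cdot R+\tfrac12R\cdot\mathrm{div}(dy)-\int 1 .$$
Substituting (\ref{mh}), (\ref{Z}) and (\ref{G}), this becomes
$$\ell-G\geq\int\Bigl(\sum\nolimits_k\kappa(k)-1\Bigr),\qquad \kappa(k):=\frac{k+2}4-\frac1{2k}-\frac{\lceil k^2/2\rceil}{4k},$$
the integral being over the subtree. The values of $\kappa$ for $k=1,2,3,4$ are $0,\frac12,\frac23,\frac78$, and $\kappa(k)\geq1$ for $k\geq5$. So the integrand is at least $-1$, and it is non-negative on a non-terminal edge with $h=0$.
\end{proof}

\subsection{The local inequality.}
Set $\beta:=\frac{\nu}{d-1}-3c$. By Proposition \ref{classes} we have $\frac32\fb\leq\sum\beta$.

\begin{theorem}\label{local}
For large $d$, every special point satisfies
$$G+\beta\leq 2\ell-\frac{\ell+c}{27},\qquad G\leq2\ell,\qquad \nu\leq 3d(\ell+c).$$
\end{theorem}
\begin{proof}
The last two inequalities follow from Propositions \ref{descent}--\ref{clifford} and from $U\leq2dI_2$. For the first, Lemma \ref{generic}(ii) shows that only terms with $e_q\leq2d/3$ contribute to $U$. For these, $e_q\leq\frac6{13}(d+e_q^2/d)$. Moreover $h(X_q)-h(q)\leq h(X_\xi)$ and $\int_0^\infty\sum_qe_q(e_q-1)\,d\rho\leq\Phi(\xi)$. Hence
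$$U\leq\frac{12}{13}\Bigl((d+1)I_2+\frac1d\sum_\xi h(X_\xi)\Phi(\xi)\Bigr).$$
Put $\theta:=m/(d^2-d)\leq 1$. By (\ref{Phi}) and (\ref{mh}), the last sum equals $d(d-1)(c+\int\theta h)$. Proposition \ref{disc} now gives
$$\beta\leq\frac{12}{13}\Bigl(I_2+\int\theta h\Bigr)-\frac c{13}+o(1)\ell .$$
Together with $G\leq \ell+L$, this yields
$$2\ell-G-\beta\geq(\ell-I_1-I_2)+\frac{I_2+c}{13}+\int_{h\geq1}\Bigl(h-1-\frac{12}{13}\theta h\Bigr)-o(1)\ell .$$
The integrand is non-negative if $h\geq13$. If $h<13$, then $m\leq d+26$, and the integrand is at least $-O(1/d)$. By Proposition \ref{descent}, the first two terms add up to at least $(\ell+c)/26$.
\end{proof}

\section{An effective divisor on $\cP_{d,n}$}

\subsection{The theta divisor.}
Put $\eta':=\eta$ if $n$ is an odd prime and $\eta':=\eta^{\otimes2}$ if $n=4$, so that $\eta'$ has prime order $p$. Let $E$ be the restriction to $C$ of $\OO(\frac{d-3}2)$ if $d$ is odd, and of $T_{\PP^2}(\frac{d-6}2)$ if $d$ is even. It has rank $r\leq2$ and slope $g-1$.

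\begin{lemma}\label{nonvan}
At the general point of every component of $\cP_{d,n}$ one has $h^0(E\otimes\eta')=0$, except possibly if $d$ is odd and $p=2$. In that case $h^0(E\otimes\eta')\leq1$.
\end{lemma}
\begin{proof}
By \cite{B1}, the monodromy group of plane curves is $Sp_{2g}(\mathbb Z)$ for even $d$, and the stabilizer of the theta characteristic $\OO(\frac{d-3}2)$ for odd $d$. In the exceptional case it is transitive on the other theta characteristics of each parity. Each parity contains one with $h^0\leq1$, see \cite[IIIb.1]{Mu} for the odd ones. In all other cases it is transitive on the points of order $p$ of the Jacobian $J$, so one example suffices.

The bundle $T_{\PP^2}(-1)|_C$ is stable, because its quotient line bundles are non-trivial and globally generated, hence of degree at least $d-1$. Semistable bundles of rank at most $2$ have a theta divisor \cite{Ra}. So $\Theta_E=\{\alpha: h^0(E\otimes\alpha)>0\}$ is a divisor numerically equivalent to $r\Theta$, and it contains $0$. We show that it does not contain $J[p]$, by an argument going back to Kempf (see \cite{Pa}). If it did, then adding a translate of $(p^2-r)\Theta$ would give a section of $p^*\OO(\Theta_y)$ vanishing on $J[p]$, for a general translate $\Theta_y$. But the space of such sections is $\bigoplus_{\alpha^{\otimes p}=\OO}H^0(\OO(\Theta_y)\otimes\alpha\otimes\mathcal I_0)=0$.
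\end{proof}

At an untwisted special point where $f_0$ is nodal, let $\delta^{\mathrm{un}}$ be the total thickness of the nodes on whose vanishing cycle $\eta'$ is trivial. At all other special points set $\delta^{\mathrm{un}}:=0$.

\begin{proposition}\label{theta}
One has $\frac14\sum\delta^{\mathrm{un}}\leq\bigl(1+\frac{12}{g-1}\bigr)\lambda+\frac34\fa$.
\end{proposition}
\begin{proof}
Pass to a regular semistable model, after a base change. Extend $E\otimes\eta'$ to a bundle $\mathcal F$ which is a line bundle, or a twist of $\varphi^*T_{\PP^2}$. Then $c_1(\mathcal F)/r\equiv\omega/2+B$, where $B$ is a vertical $\mathbb Q$-divisor. After a further base change and a vertical twist, we may assume that $B$ is supported on the chains over the nodes of $\mathcal X$, and that on each chain it has two slopes $s$ and $s-1$, with $0\leq s<1$. A node of thickness $l$ contributes $l(s-\frac12)^2$ to $\frac14\sum\delta+B^2$. For the nodes counted by $\delta^{\mathrm{un}}$ we have $s=0$. Grothendieck--Riemann--Roch gives
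$$\frac2r\deg R\pi_*\mathcal F=2\lambda-\frac{\omega^2}4+B^2-\frac34(r-1)\fa\ \geq\ -\lambda+\frac14\sum\delta^{\mathrm{un}}-\frac34\fa .$$
If $h^0(E\otimes\eta')=0$, the left side is at most $0$. If $h^0=1$, then $\deg R\pi_*\mathcal F$ is at most the degree $\mu$ of the line bundle $\pi_*\mathcal F\otimes\pi_*(\omega\otimes\mathcal F^{-1})$, which embeds in $\pi_*\omega$. On the stable model $\omega$ is nef, so $(2g-2)\mu\leq\omega^2\leq12\lambda$.
\end{proof}

\subsection{The proof of Theorem \ref{main}.}
Fix a small absolute constant $0<\epsilon<10^{-4}$, to be restricted once more below, and put $\chi:=2+6\epsilon$. Comparing the two formulas for $K_Y\cdot\Gamma$ in Proposition \ref{classes}, we find $\sum(\tilde\ell-\ell-\nu-3c)\leq0$. We add $\epsilon/d$ times this inequality, and $\chi$ times Proposition \ref{theta}, to the second of these formulas, and we eliminate $\lambda$. The result is $K_Y\cdot\Gamma\geq\sum F$, where
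$$F:=\ell-1-jG-(1-j)\beta-\frac{7\nu}D+\frac\chi4\delta^{\mathrm{un}}+\frac\epsilon d\bigl(\tilde\ell-\ell-\nu-3c\bigr)$$
and $j=\frac16\bigl(1+\chi+\frac{12\chi}{g-1}\bigr)=\frac12+\epsilon+o(1)$. For large $d$, Theorem \ref{local} gives
\begin{equation}\label{F}
F\geq\frac{\ell+c}{60}-1+\frac\epsilon d(\tilde\ell-\ell).
\end{equation}
We show that $F\geq\epsilon'\nu/d$ at every special point, for an absolute constant $\epsilon'>0$. Since $\sum\nu=D\fa$, this proves (\ref{goal}). If $\ell+c\geq120$, the claim follows from (\ref{F}). So assume $\ell+c<120$. Then $\nu=O(d)$, and it is enough to bound $F$ from below by a positive absolute constant, or by $0$ if $\nu=0$.

\vskip 4pt
\emph{Twisted points.} We estimate an age, as in the Reid--Tai criterion \cite{HM}. In the coordinates of Lemma \ref{semist}, the coefficient of a monomial $x^I$ in $f$ and in each $\partial_if$ has valuation congruent modulo $\mathbb Z$ to a number $w(I)\in[0,1)$. The function $w$ is affine modulo $\mathbb Z$ and not constant. Clearly $\tilde\ell\geq\sum_Iw(I)-9$. Represent the two slopes of $w$ in $(-\frac12,\frac12]$.

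If one slope is at least $1/(10d)$ in absolute value, then $w$ is bounded away from $0$ on a fixed proportion of the monomials. Otherwise $w$ lifts to a non-zero affine function of absolute value at most $\frac15$ which vanishes on the monomials of $f_0$. By semistability it vanishes at the barycentre. It is then negative on a fixed proportion of the monomials, and there $w\geq\frac45$. In both cases $\tilde\ell$ is at least a positive constant times $d^2$, and (\ref{F}) gives $F\geq1$.

\vskip 4pt
\emph{Untwisted points have bounded singularities.} Now $f\equiv f_0 \bmod t$. Suppose that the reduced curve of $f_0$ has degree $d'$ and total delta invariant $\delta_0$, and let $C_0$ be its normalization. Put
$$M_0:=\sum_\xi h(X_\xi)-h(C_0)=\binom d2-\binom{d'}2+\delta_0 .$$
If $e$ sheets reduce to a point $P$, each of them agrees with a sheet of $f_0$ modulo $t^{1/e}$. For $\rho<1/e$, the part of $Q_{\xi,\rho}$ over $P$ is therefore dominated by the reduction of the constant curve $C_0$, which has $h=0$ away from the root. The largest value of $e$ is $O(\sqrt{M_0+1})$, and $120>I_2\geq M_0/\max e$. So $M_0$ is bounded.

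For large $d$ it follows that $f_0$ is reduced and irreducible, with $\delta_0$ bounded. Then $c=0$ and $U=O(1)$, so $\nu=O(\sqrt d)$ by Proposition \ref{disc}. Hence
\begin{equation}\label{F2}
F\geq\ell-\Bigl(\frac12+\epsilon\Bigr)G-1+\frac\chi4\delta^{\mathrm{un}}-o(1).
\end{equation}
A singular point $P$ with delta invariant $\delta_P$ gives an edge leaving the root on which $h=\delta_P$. The argument above shows that $I_2\geq\sum_P\delta_P/\mathrm{mult}_Pf_0$.

If $f_0$ has a singularity other than a node, we also have
\begin{equation}\label{plusone}
\ell\geq I_1+I_2+1 .
\end{equation}
Indeed, in the proof of Proposition \ref{descent} the graded piece at the root lies in $H^0(C_0,\omega_{C_0}(3))$, which has dimension $3d+g(C_0)-1$. As $T$ is defined over $\kk[[t]]$, for $r<1$ this piece also lies in the image of $T$ modulo $t$. That image is tangent to the Zariski closure of $f_0$ over $\mathbb C$. By Zariski's theorem \cite{Za}, a family of irreducible plane curves of geometric genus $g(C_0)$ whose general member is not nodal has dimension at most $3d+g(C_0)-2$. This gives one more condition for $0\leq r<1$.

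\vskip 4pt
\emph{Some $\delta_P$ is at least $2$.} Then $I_2\geq1$. The edge of $P$ leads to a bounded number of branch points, so its length is a positive rational number with bounded denominator. Thus $I_1-L$ is at least a positive absolute constant. Proposition \ref{clifford} and (\ref{plusone}) give
$$\ell-\frac G2\geq\frac{\ell-L}2\geq1+\frac{I_1-L}2 .$$
As $G\leq240$, the claim follows from (\ref{F2}) if $\epsilon$ is small enough.

\vskip 4pt
\emph{Only nodes and ordinary cusps, with at least one cusp.} Near such a point the curve has an equation $y^2=(\mathrm{unit})\prod(x-a_i)$, with two or three roots. A node whose roots separate at depth $\sigma$ contributes $2\sigma$ both to $G$ and to $I_1+I_2$. For a cusp, let the three roots separate at depths $\sigma_1$ and $\sigma_1+\sigma_2$. By (\ref{G2}) it contributes $3\sigma_1+2\sigma_2$ to $G$, and it contributes $\frac52\sigma_1+2\sigma_2$ to $I_1+I_2$. So $G\leq\frac65(I_1+I_2)$. Since $I_2\geq\frac12$, inequality (\ref{plusone}) gives $\ell-G/2\geq\frac65$, and the claim follows.

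\vskip 4pt
\emph{Only nodes.} If $f_0$ is smooth, then $\nu=G=0$ and $\ell=\tilde\ell\geq1$, so $F\geq0$. Otherwise let $l_i\in\mathbb Z_{>0}$ be the thicknesses of the nodes. We have just seen that $\ell\geq I_1+I_2=G=\sum l_i$. As $f_0$ is irreducible, the vanishing cycles $\gamma_i$ are part of a basis of $H_1(C,\mathbb Z)$. The local monodromy fixes $\eta$, so $l_i\langle\eta,\gamma_i\rangle=0$ in $\mathbb Z/n$ by the Picard--Lefschetz formula.

If $\eta'$ is non-trivial on $\gamma_i$, then $n$ divides $l_i$. Here we use $n\geq3$: such a node contributes at least $3(\frac12-\epsilon)$ to the right side of (\ref{F2}). Any other node contributes $l_i(\frac12-\epsilon+\frac\chi4)\geq1+\frac\epsilon2$. Therefore $F\geq\epsilon/2-o(1)$.

All the constants involved are independent of $n$, and the proof is complete. \qed

\end{document}
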